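\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\He}{\mathbb H}
\newcommand{\BB}{\mathfrak B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dil}{dil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp density estimates in Carnot groups]{Sharp density estimates for the
Ginzburg-Landau functional in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study density estimates for phase transitions in Carnot groups, and in
particular in the Heisenberg group and in the Euclidean space. For minimizers, we
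prove them with measurable coefficients and with no condition on the rate at which
the potential vanishes, provided that the potential is monotone near its wells, or
is of product type, or the medium is periodic.

For quasiminimizers, we find a necessary and sufficient condition on the shape of
the wells. For the energy density $|\nabla u|^p+(1-u^2)^d$ in homogeneous
dimension $Q$, it reads $d(Q-p)\le pQ$. This answers a question of Dipierro,
Farina and Valdinoci. Above this threshold, the estimates can fail even for
minimizers in the Heisenberg group with a smooth potential.
\end{abstract}

\maketitle

\tableofcontents

\section*{Set up and notation}

We work in a Carnot group $\G$ of homogeneous dimension $Q\ge2$. The main examples
are the Heisenberg group $\He^n$, for which $Q=2n+2$, and $\R^n$, for which $Q=n$.
We write $\nabla$ for the left invariant horizontal gradient, $\dil_\lambda$ for
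the dilations and $\dist$ for the Carnot--Carath\'eodory distance. We set
$\|\xi\|=\dist(\xi,0)$, so that $|\nabla\|\xi\||\le1$ almost everywhere. The open
ball of center $\xi$ and radius $r$ is $\BB_r(\xi)$, and $\BB_r=\BB_r(0)$. The Haar
measure $|E|$ of a set $E$ is normalized by $|\BB_r|=r^Q$. Also,
$\tau_+=\max\{\tau,0\}$.

An exponent $p\in(1,\infty)$ is fixed, and $S^{1,p}$ is the horizontal Sobolev
space. Let $\BB$ be a ball of radius $r$ and let $\varphi\in S^{1,p}(\BB)$ have
average $\varphi_\BB$. We will use the Poincar\'e Inequality
\[
\|\varphi-\varphi_\BB\|_{L^q(\BB)}\le Cr\,\|\nabla\varphi\|_{L^q(\BB)},
\qquad q\in\{1,p\},
\]
and the Sobolev Inequality
\[
\|\varphi-\varphi_\BB\|_{L^{Q/(Q-1)}(\BB)}\le C\,\|\nabla\varphi\|_{L^1(\BB)},
\]
where $C$ depends only on $\G$ and $p$ (see [J86], [GN96] and [HK00]). In both of
them, $\varphi_\BB$ may be dropped if $\varphi$ vanishes on at least half of $\BB$.
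The letters $c$ and $C$ denote positive constants which may change from line to
line.

\section{Statement of results}

We deal with the functional
\[
\cF_\Omega(u)=\int_\Omega L(\xi,u,\nabla u)+F(\xi,u)\,d\xi,\qquad |u|\le1,
\]
where $L$ and $F$ are Borel functions. Our standing assumptions are that, for some
$\Lambda\ge1$ and some nonincreasing $\gamma:[0,1)\to(0,\infty)$,
\begin{itemize}
\item $\Lambda^{-1}|q|^p\le L(\xi,u,q)\le\Lambda|q|^p$;
\item $0\le F\le\Lambda$ and $F(\xi,\pm1)=0$;
\item $F(\xi,u)\ge\gamma(\theta)$ whenever $|u|\le\theta<1$.
\end{itemize}

Given $\kappa\ge1$, a function $u\in S^{1,p}_{\rm loc}(\Omega)$ with $|u|\le1$ is a
\emph{$\kappa$-minimizer} in the open set $\Omega$ if
\begin{equation}\label{quasi}
\cF_A(u)\le\kappa\,\cF_A(w)
\end{equation}
for any open set $A\Subset\Omega$ and any $w\in S^{1,p}_{\rm loc}(\Omega)$ such
that $|w|\le1$ and $w=u$ outside $A$. By outer regularity, \eqref{quasi} then holds
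for measurable $A\Subset\Omega$ too. When $\kappa=1$, we speak of \emph{minimizers}.
We call $\G$, $p$, $\Lambda$, $\gamma$ and $\kappa$ the structural data.

\begin{defn}\label{dens}
A class of $\kappa$-minimizers satisfies the \emph{density estimates} if, for any
$\theta_0\in(0,1)$ and $K,\mu_0>0$, there are $c^\star>0$ and $r_0>K$ with the
following property. If $u$ belongs to the class and is defined in $\Omega$,
$|\theta|\le\theta_0$, $r\ge r_0$ and $\BB_r(\xi)\subseteq\Omega$, then
\[
|\BB_K(\xi)\cap\{u\ge\theta\}|\ge\mu_0\quad\Longrightarrow\quad
|\BB_r(\xi)\cap\{u\ge\theta\}|\ge c^\star r^Q,
\]
and the same is true for $\{u\le\theta\}$.
\end{defn}

Estimates of this kind were introduced by Caffarelli and C\'ordoba [CC95], and
were extended in [V04] and [FV08]. Birindelli and Valdinoci [BV06, Theorem~1.1]
proved them for minimizers in $\He^n$, with $L=|q|^2$. They require that
$F\ge c\,(1-|u|)^d$ near the wells for some $d\in[0,2]$, with matching bounds on
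$F_u$ if $d>0$ and a convexity condition if $d=2$.

Flatter wells have been studied in $\R^n$, for $F$ comparable to $(1-u^2)^d$ with
$d>p$. Dipierro, Farina and Valdinoci [DFV18] obtained the estimates for Lipschitz
quasiminimizers when $pd/(d-p)>n$, and asked whether this condition is sharp. Savin
and Zhang [SZ26] treated any $d$ for quasiminimizers which already have a given
density in a sufficiently large ball. They removed this hypothesis for minimizers of
$\int|\nabla u|^p+F(u)$, with $|F'|$ comparable to $(1-u^2)^{d-1}$ near the wells.
For minimizers with measurable coefficients and monotone wells, Zhang [Z25] proved
the estimates when $p<n/(n-1)$. In a different direction, wells which move with the
point are considered in [GL26], for $p=2$ and $d\in(1,2]$.

Our first result has no restriction on $p$ and no growth condition at the wells.

\begin{thm}\label{main}
Let $\cF$ satisfy the standing assumptions.
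\begin{itemize}
\item[(i)] If $u$ is a $\kappa$-minimizer in $\BB_{r+\delta}(\xi)$, with $r\ge1$ and
$\delta>0$, then $\cF_{\BB_r(\xi)}(u)\le Cr^{Q-1}$, where $C$ depends only on
$\delta$ and on the structural data.
\item[(ii)] The minimizers of $\cF$ satisfy the density estimates, provided that
at least one of the following conditions holds.
\begin{itemize}
\item[(M)] For some $s_0\in(0,1)$ and all $\xi$, the functions $F(\xi,-1+s)$ and
$F(\xi,1-s)$ are nondecreasing in $s\in[0,s_0]$.
\item[(P)] For some $D>0$ and all $\xi,\eta\in\G$, there is $g\in\G$ such that
$\dist(g\xi,\eta)\le D$ and the left translation by $g$ preserves $L$ and $F$.
\item[(S)] $F(\xi,u)=a(\xi)F_0(u)$, where $\Lambda^{-1}\le a\le\Lambda$ and $F_0$ is
lower semicontinuous.
\end{itemize}
The constants $c^\star$ and $r_0$ depend only on $\theta_0$, $K$, $\mu_0$, on the
structural data, and on $s_0$ in case {\rm(M)} or $D$ in case {\rm(P)}.
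\end{itemize}
\end{thm}

Condition (P) holds if $L$ and $F$ do not depend on $\xi$, or are periodic with
respect to a cocompact lattice, as in the part of [BV06] on plane-like minimizers.
Thus, in a periodic medium, nothing is needed beyond the standing assumptions.
Condition (M) allows wells which vanish to infinite order, or to an order depending
on $\xi$. It also removes the restriction $p<n/(n-1)$ from [Z25].

One may ask whether the standing assumptions alone suffice, and whether
quasiminimizers are covered too. Both answers are negative, and we can determine
exactly for which monotone well shapes. Let $W:[0,1]\to[0,1]$ be nondecreasing,
with $W(0)=0$, $W(1)=1$ and $W>0$ in $(0,1]$. We consider all the potentials such
that
\begin{equation}\label{compW}
\Lambda^{-1}W(1-|u|)\le F(\xi,u)\le\Lambda\,W(1-|u|).
\end{equation}
Let $U:[0,\infty)\to[0,1]$ be the inverse of the function
$s\mapsto\int_s^1W^{-1/p}$, continued by zero if $\int_0^1W^{-1/p}$ is finite, and
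let
\[
\om(r)=W(U(r)).
\]
Then $U$ is Lipschitz, $U(0)=1$, $U(\infty)=0$, and $U'=-\om^{1/p}$ outside a
countable set. So $U$ is the tail of a one-dimensional transition layer, and the
nonincreasing function $\om$ is its potential energy density. The relevant property
is the Muckenhoupt $A_1$ condition for $\om(\|\xi\|)$ on the balls $\BB_r$, namely
that there is $C$ such that
\begin{equation}\label{A1}
\int_0^r s^{Q-1}\om(s)\,ds\le C\,r^Q\om(r)\qquad\mbox{for all }r>0.
\end{equation}

\begin{thm}\label{char}
Let $W$ be as above.
\begin{itemize}
\item[(i)] Suppose that \eqref{A1} is false. Then, for any $\kappa$ and $\Lambda$,
the $\kappa$-minimizers of the functionals obeying \eqref{compW} satisfy the density
estimates. The constants depend only on $\theta_0$, $K$, $\mu_0$, $W$ and the
structural data.
\item[(ii)] Suppose that \eqref{A1} is true. Then $u(\xi)=-1+U(\|\xi\|)$ is a
$\kappa$-minimizer in $\G$ of $\int|\nabla u|^p+W(1-|u|)$, for some $\kappa$. It is
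also a minimizer of $\int|\nabla u|^p+F(\xi,u)$, for some $F$ obeying \eqref{compW}
with a suitable $\Lambda$. Since $u(0)=0$ and $u\to-1$ at infinity, the density
estimates fail.
\end{itemize}
\end{thm}

Take, for instance, $W(s)=s^d$ for $s>0$. Then $\om$ has compact support if
$0\le d<p$, decays exponentially if $d=p$, and is comparable to
$(1+r)^{-pd/(d-p)}$ if $d>p$. Hence, \emph{the density estimates hold for all
quasiminimizers if and only if}
\begin{equation}\label{threshold}
d\,(Q-p)\le pQ.
\end{equation}
This settles the question in [DFV18]: the condition found there is sharp, except
that the case of equality may be added. It also shows that the hypothesis on the
initial ball in [SZ26] cannot be dropped for quasiminimizers.

The potentials of [BV06] satisfy (M) if $d>0$, and fall under Theorem~\ref{char}[i]
if $d=0$. So our results contain Theorem~1.1 of that paper.\footnote{Kor\'anyi balls
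are used in [BV06]. They are comparable to ours, and the proof of
Theorem~\ref{main}[i] applies to them without changes. As in the proofs of [BV06],
we test minimality with Sobolev competitors.} In its setting, \eqref{threshold}
becomes $d\le2+2/n$. The next result shows that smoothness of the potential does not
improve this threshold.

\begin{thm}\label{heis}
Let $d>2+2/n$. There is a potential $F$, smooth in $\He^n\times(-1,1)$ and
comparable to $(1-u^2)^d$, such that $\int|\nabla u|^2+F(\xi,u)$ has a smooth
minimizer $u$ in $\He^n$ with $u(0)=0$ and $u\to-1$ at infinity.
\end{thm}

Finally, we extend Theorems~1.2 and~1.3 of [BV06] to our setting.

\begin{thm}\label{conseq}
Fix $\theta_0\in(0,1)$ and one of the classes of functions in
Theorem~\ref{main}[ii] or Theorem~\ref{char}[i]. These functions are continuous, and
there are $c,C,r_0>0$ for which the following holds.
\begin{itemize}
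\item[(i)] If $u$ is in the class, $|u(\xi)|\le\theta_0$, $r\ge r_0$ and
$\BB_{r+1}(\xi)\subseteq\Omega$, then
\[
|\BB_r(\xi)\cap\{\pm u>\theta_0\}|\ge c\,r^Q,\qquad
c\,r^{Q-1}\le|\BB_r(\xi)\cap\{|u|\le\theta_0\}|\le C\,r^{Q-1}.
\]
\item[(ii)] Let $\e_j\to0^+$, and let $u_j$ be in the class and defined in
$\dil_{1/\e_j}\Omega$. If $\tilde u_j=u_j\circ\dil_{1/\e_j}$ converges to
$\chi_E-\chi_{\Omega\setminus E}$ in $L^1_{\rm loc}(\Omega)$, then
$\dist(\xi,\partial E)\to0$ uniformly for $\xi\in\{|\tilde u_j|\le\theta_0\}$ in any
compact subset of $\Omega$.
\end{itemize}
\end{thm}

The proofs do not use the Euler--Lagrange equation, except to build the example in
Theorem~\ref{heis}. They proceed by contradiction, so we do not obtain explicit
values of $c^\star$ and $r_0$.

\section{Proof of Theorem \ref{main}[{\rm i}] and of a large scale estimate}

From now on, we write $v=1+u\in[0,2]$. We say that $u$ is a
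\emph{$\kappa$-subminimizer} if \eqref{quasi} holds for the competitors $w\le u$.
This is all that is needed in the present section.

We may translate $\xi$ to the origin. Let
$w=\min\{u,\,-1+4\delta^{-1}(\|\xi\|-r)_+\}$ and $A=\{w<u\}\subseteq\BB_{r+\delta/2}$.
The energy density of $u$ vanishes almost everywhere on $\{u=-1\}$, and that of $w$
vanishes on $\BB_r$. Hence
\[
\cF_{\BB_r}(u)\le\cF_A(u)\le\kappa\,\cF_A(w)\le C\,|\BB_{r+\delta/2}\setminus\BB_r|
\le C\,r^{Q-1},
\]
which is Theorem~\ref{main}[i].

Averaging this comparison over the radius gives a Caccioppoli-type inequality which
is \emph{linear} in $v$. Averages over the radius are also used in [SZ26] and [Z25].

\begin{lemma}\label{cacc}
If $u$ is a $\kappa$-subminimizer in $\BB_{2r}$ and $r\ge4$, then
\[
\cF_{\BB_r}(u)\le\frac Cr\int_{\BB_{2r}}v.
\]
\end{lemma}

\begin{proof}
For $s\in(r,2r-2)$, the competitor $\min\{u,\,-1+(\|\xi\|-s)_+\}$ gives, as above,
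\[
\cF_{\BB_r}(u)\le2\kappa\Lambda\,\big|\{\xi:\ s<\|\xi\|<s+v(\xi)\}\big|.
\]
We integrate in $s$. A point $\xi$ lies in the latter set for an interval of values
of $s$ of length at most $v(\xi)$, and the claim follows.
\end{proof}

The next lemma is a version of Theorem~1.1 of [SZ26] for arbitrary potentials.

\begin{lemma}\label{small}
For any $\e>0$ there are $\delta_\e>0$ and $r_\e\ge1$, depending only on $\e$ and on
the structural data, with the following property. If $u$ is a $\kappa$-subminimizer
in $\BB_R$ and $\int_{\BB_R}v\le\delta_\e R^Q$, then $\int_{\BB_r}v\le\e r^Q$ for any
$r\in[r_\e,R]$.
\end{lemma}

\begin{proof}
Let $\overline v(r)=r^{-Q}\int_{\BB_r}v$. Suppose that $r\ge4$ and
$\overline v(2r)\le\eta\le2^{-Q-2}$. Then $v\le1/2$ on at least half of $\BB_r$, and
$\cF_{\BB_r}(u)\le C\eta\,r^{Q-1}$ by Lemma~\ref{cacc}. The Sobolev Inequality for
$\min\{(v-1/2)_+,1/2\}$ yields
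\[
|\BB_r\cap\{v>1\}|^{\frac{Q-1}Q}\le C\int_{\BB_r\cap\{1/2<v<1\}}(|\nabla v|^p+1)
\le C\,\cF_{\BB_r}(u)\le C\eta\,r^{Q-1}.
\]
Splitting $\BB_r$ at the levels $v=\eta/3$ and $v=1$, we find
\[
\overline v(r)\le\frac\eta3+\frac{C\eta}{r\,\gamma(1-\eta/3)}+C\eta^{\frac Q{Q-1}}.
\]
We fix $\eta\le2^{-Q}\e$ so that the last term is at most $\eta/3$. Then we fix
$r_\e\ge4$ so that the middle term is at most $\eta/3$ for $r\ge r_\e$, and we take
$\delta_\e=\eta$. By induction, $\overline v(2^{-k}R)\le\eta$ as long as
$2^{-k}R\ge r_\e$. Hence $\overline v(r)\le2^Q\eta\le\e$ for all $r\in[r_\e,R]$.
\end{proof}

\section{Proof of Theorem \ref{main}[{\rm ii}]}

\subsection{Vanishing sequences}\label{vanish}
This subsection applies to $\kappa$-minimizers, and will also be used for
Theorem~\ref{char}.

Our hypotheses are stable under left translations and under $u\mapsto-u$. Thus, if
the density estimates are false, there are $\theta_0$, $K$, $\mu_0$, radii
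$R_j\to\infty$, levels $|\theta_j|\le\theta_0$ and $\kappa$-minimizers $u_j$ in
$\BB_{2R_j}$ such that
\[
|\BB_K\cap\{u_j\ge\theta_j\}|\ge\mu_0,\qquad
|\BB_{2R_j}\cap\{u_j\ge\theta_j\}|=o(R_j^Q).
\]
The functional may depend on $j$, but it satisfies the hypotheses with the same
data. Let $v_j=1+u_j$. By Theorem~\ref{main}[i], the set
$\BB_{R_j}\cap\{t<v_j<1+\theta_0\}$ has measure $O(R_j^{Q-1})$ for any $t>0$.
Therefore, setting $t_0=(1-\theta_0)/2$,
\begin{equation}\label{bad}
\lim_{j\to\infty}R_j^{-Q}\int_{\BB_{R_j}}v_j=0\qquad\mbox{and}\qquad
|\BB_K\cap\{v_j>t_0\}|\ge\mu_0.
\end{equation}

\begin{lemma}\label{poinc}
For any $t\in(0,1)$ there is $\ell=\ell(t)\ge1$ such that, for any fixed ball
$\BB_r(\xi)$ and all large $j$,
\[
\int_{\BB_r(\xi)}(v_j-t)_+^p\le C\ell^p\int_{\BB_{r+\ell}(\xi)}|\nabla(v_j-t)_+|^p.
\]
Here $\ell$ and $C$ do not depend on $r$, $\xi$ or $j$.
\end{lemma}

\begin{proof}
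Let $\ell=r_{t/2}$, as given by Lemma~\ref{small}. For any fixed $\eta\in\G$, the
average of $v_j$ in $\BB_{R_j/2}(\eta)$ tends to zero, by \eqref{bad}. So, for large
$j$, its average in $\BB_\ell(\eta)$ is at most $t/2$, and $(v_j-t)_+$ vanishes on at
least half of this ball. We cover $\BB_r(\xi)$ by finitely many balls
$\BB_\ell(\eta_i)$, with centers in $\BB_r(\xi)$ and bounded overlap, and we add up
the Poincar\'e Inequalities.
\end{proof}

In particular, with $\ell_0=\ell(1/2)$ and for large $j$,
\begin{equation}\label{other}
|\BB_r(\xi)\cap\{v_j>1\}|\le C\int_{\BB_{r+\ell_0}(\xi)\cap\{v_j>1/2\}}|\nabla v_j|^p.
\end{equation}

We will also use Widman's hole-filling argument, in the following form. Let
$I_j(r)\ge0$ be such that $I(r):=\limsup_jI_j(r)\le Cr^Q$ for $r\ge1$. Suppose that
there are $C,h>0$ such that, for each $r\ge1$ and all large $j$,
\begin{equation}\label{hole}
I_j(r)\le C\big(I_j(r+h)-I_j(r)\big).
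\end{equation}
Then $I(r)\le(\frac C{C+1})^kI(r+kh)$ for any $k$, and so $I=0$.

In the rest of this section $\kappa=1$, and we show that each of (M), (P) and (S)
contradicts \eqref{bad}. We often drop the index $j$.

\subsection{The case (M)}
Fix $0<t\le\min\{t_0/2,s_0/4\}$ so small that $2\Lambda^2(2t/s_0)^p\le1$, and let
\[
\Phi(s)=\min\Big\{s,\ t,\ \frac{2t}{s_0}(s_0-s)_+\Big\}.
\]
This map folds the graph of $v$ back into the lower well. We have
\[
0\le s-\Phi(s)\le2(s-t)_+,\qquad |\Phi'|\le2t/s_0\ \mbox{ in }(t,2).
\]
Moreover, $F(\xi,-1+\Phi(s))\le F(\xi,-1+s)$ for all $s\in[0,2]$. This follows from
(M) if $s\le s_0$, and from $\Phi(s)=0$ otherwise.

Let $\psi=(v-t)_+$ and $\zeta=\min\{1,(r+1-\|\xi\|)_+\}$. We compare $u$ with
$-1+w$, where
\[
w=v-\zeta\,(v-\Phi(v)).
\]
The two functions agree outside $\BB_{r+1}\cap\{v>t\}$. In $\BB_r\cap\{v>t\}$, the
competitor does not increase the potential, and it lowers the gradient term by at
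least
\[
\Lambda^{-1}|\nabla v|^p-\Lambda(2t/s_0)^p|\nabla v|^p\ge(2\Lambda)^{-1}|\nabla\psi|^p.
\]
In $(\BB_{r+1}\setminus\BB_r)\cap\{v>t\}$, we have $0\le w\le v$ and
$|\nabla w|\le|\nabla\psi|+2\psi$. By (M), the potential increases there by at most
$\Lambda\chi_{\{v>s_0\}}\le C\psi^p$. So the minimality of $u$ gives
\[
\int_{\BB_r}|\nabla\psi|^p\le C\int_{\BB_{r+1}\setminus\BB_r}(|\nabla\psi|^p+\psi^p).
\]
Let $I_j(r)=\int_{\BB_r}(|\nabla\psi_j|^p+\psi_j^p)$ and $\ell=\ell(t)$. We use
Lemma~\ref{poinc}, and then the last inequality with radius $r+\ell$. For large $j$,
\[
I_j(r)\le C\int_{\BB_{r+\ell}}|\nabla\psi_j|^p\le C\big(I_j(r+\ell+1)-I_j(r)\big).
\]
Also, $\limsup_jI_j(r)\le Cr^Q$ by Theorem~\ref{main}[i]. Hence $I_j(r)\to0$ for any
$r$, by \eqref{hole}. Since $t\le t_0/2$, this contradicts \eqref{bad}.

\subsection{The case (P)}
We take the maximum of many translates of $u$, a device borrowed from the theory of
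plane-like minimizers (see [CL01], [V04] and [BV06]).

First, the maximum $\overline u$ of two $1$-subminimizers $u'$ and $u''$ is a
$1$-subminimizer. Indeed, let $w\le\overline u$ and $A=\{w<\overline u\}\Subset\Omega$.
Testing $u'$ with $\min\{u',w\}$, we see that $w'=\max\{u',w\}$ satisfies
$\cF_A(w')\le\cF_A(w)$. In the same way, $\cF_A(\max\{u'',w'\})\le\cF_A(w')$, and
$\max\{u'',w'\}=\overline u$.

Now let
\[
K'=K+D,\qquad \e=\tfrac12\,t_0\mu_0(4K')^{-Q},\qquad r=\max\{r_\e,2K'\}.
\]
Let $\eta_1,\dots,\eta_N$ be a maximal $2K'$-separated subset of $\BB_{r/2}$. Then
$N\ge(r/(4K'))^Q$, and $N$ does not depend on $j$. By (P), there are symmetries
$g_i$ of the $j$-th functional with $\dist(g_i,\eta_i)\le D$. The balls
$\BB_K(g_i)\subseteq\BB_{K'}(\eta_i)$ are disjoint and lie in $\BB_r$. We define
\[
V_j(\xi)=\max_{1\le i\le N}v_j(g_i^{-1}\xi).
\]
Then $-1+V_j$ is a $1$-subminimizer in $\BB_{R_j-r}$, and
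\[
\int_{\BB_{R_j-r}}V_j\le N\int_{\BB_{R_j}}v_j=o(R_j^Q).
\]
By Lemma~\ref{small}, $\int_{\BB_r}V_j\le\e r^Q$ for large $j$. However,
\eqref{bad} gives
\[
\int_{\BB_r}V_j\ge N\int_{\BB_K}v_j\ge Nt_0\mu_0\ge2\e r^Q,
\]
which is a contradiction.

\subsection{The case (S)}
Let $\lambda>0$ be small, and let $t=t_j$ be a minimum point of
$F_0(-1+s)-\lambda s$ in $[0,1]$. Then $F_0(-1+t)\le\lambda$. As
$F_0\ge\gamma(\theta)/\Lambda$ in $[-\theta,\theta]$, we have $t\le t_0/2<1/2$ if
$\lambda$ is small enough, independently of $j$. Let $\psi=(v-t)_+$. By the choice of
$t$, in $\{v>t\}$ we have
\[
F(\xi,u)-F(\xi,-1+t)\ge\Lambda^{-1}\lambda\psi-3\Lambda\lambda\,\chi_{\{v>1\}}.
\]
So the comparison with $-1+\min\{v,\,t+(\|\xi\|-s)_+\}$ yields
\[
\frac1\Lambda\int_{\BB_s}(|\nabla\psi|^p+\lambda\psi)\le
3\Lambda\lambda\,|\BB_s\cap\{v>1\}|+2\Lambda\,|\{s<\|\xi\|<s+\psi(\xi)\}|.
\]
Take $s\in(r+\ell_0,r+\ell_0+1)$. By \eqref{other}, the term
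$3\Lambda\lambda|\BB_r\cap\{v>1\}|$ is absorbed by the gradient term, if $\lambda$ is
fixed small enough. Also,
\[
|(\BB_s\setminus\BB_r)\cap\{v>1\}|\le2\int_{\BB_s\setminus\BB_r}\psi.
\]
Integrating in $s$ as in Lemma~\ref{cacc}, we obtain \eqref{hole} for
$I_j(r)=\int_{\BB_r}\psi_j$ and $h=\ell_0+3$. Thus $I_j(r)\to0$ for any $r$, which
contradicts \eqref{bad}. The proof of Theorem~\ref{main} is complete.

\section{Proof of Theorem \ref{char}[{\rm i}]}

We suppose that the density estimates fail, and we prove \eqref{A1}. Let $v_j$ be as
in \S\ref{vanish}. We extend $W$ and $U$ by setting $W(s)=1$ for $s\ge1$ and
$U(r)=1-r$ for $r\le0$. Then $|U'|^p=W(U)$ outside a countable set, and
$F(\xi,-1+s)\le\Lambda W(s)$ for all $s\in[0,2]$.

Fix an integer $a_0\ge\max\{K,\ell_0\}$ with $U(a_0)\le t_0<1/2$, and a countable
dense set $\Xi\subset\G$ containing $0$. In this section, $a$ and $b$ are integers
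with $a_0\le a\le b$. We consider balls $\BB$ with center in $\Xi$ and integer radius.
Passing to a diagonal subsequence, we may assume that all the limits
\begin{align*}
\cV(a,\BB)&=\lim_{j\to\infty}|\BB\cap\{v_j>U(a)\}|,\\
\cE(a,\BB)&=\lim_{j\to\infty}\int_{\BB\cap\{v_j>U(a)\}}|\nabla v_j|^p+W(v_j)
\end{align*}
exist. They are bounded by $C|\BB|$, thanks to Theorem~\ref{main}[i]. The constants
below do not depend on $a$, $b$ or the ball.

\subsection{The energy above a level}
As in [DFV18] and [SZ26], we build the competitor from the one-dimensional profile.
Here, we also truncate it at the level $U(a)$. To lighten the notation, we take the
center to be the origin. Let $s=r+\ell_0$ and
\[
w=\min\big\{v,\ U\big(a-(\|\xi\|-s)_+\big)\big\},\qquad E=\{v>U(a)\}.
\]
The set $A=\{w<v\}$ satisfies
\[
E\cap\BB_s\subseteq A\subseteq E\cap\BB_{s+a+1}\subseteq E\cap\BB_{r+3b}.
\]
The energy density of $-1+w$ is at most $\Lambda\om(a)$ in $A\cap\BB_s$, and at most
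$2\Lambda W(w)\le2\Lambda W(v)$ almost everywhere in $A\setminus\BB_s$. Therefore
\[
\cF_{E\cap\BB_s}(u)\le C\om(a)\,|E\cap\BB_{r+3b}|
+C\int_{E\cap(\BB_{r+3b}\setminus\BB_r)}W(v).
\]
On the other hand, by \eqref{compW} and \eqref{other}, for large $j$,
\[
\int_{E\cap\BB_r}|\nabla v|^p+W(v)\le\Lambda\,\cF_{E\cap\BB_r}(u)+|\BB_r\cap\{v>1\}|
\le C\,\cF_{E\cap\BB_s}(u).
\]
We pass to the limit and fill the hole. For some $\vartheta\in(0,1)$ and any
$\xi\in\Xi$, we get
\begin{equation}\label{step}
\cE(a,\BB_r(\xi))\le\vartheta\,\cE(a,\BB_{r+3b}(\xi))+\om(a)\,\cV(a,\BB_{r+3b}(\xi)).
\end{equation}
Fix $\sigma\in(\vartheta,1)$ and define the convergent sums
\[
\cE_{b,\xi}(a)=\sum_{k\ge1}\sigma^k\cE(a,\BB_{3bk}(\xi)),\qquad
\cV_{b,\xi}(a)=\sum_{k\ge1}\sigma^k\cV(a,\BB_{3bk}(\xi)).
\]
We multiply \eqref{step}, with $r=3bk$, by $\sigma^k$ and we sum over $k$. Since
$\vartheta/\sigma<1$, the first term on the right is absorbed, and
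\begin{equation}\label{key}
\cE_{b,\xi}(a)\le C\,\om(a)\,\cV_{b,\xi}(a).
\end{equation}
By \eqref{bad}, $\cE_{b,0}(a)\ge\sigma W(t_0)\mu_0>0$. Hence \eqref{key} implies that
$\om$ never vanishes.

\subsection{A lower bound for the density of each level}
Let
\[
\Theta(a)=a^{-Q}\sup_{\xi\in\Xi}\cV(a,\BB_a(\xi))\le1.
\]
A ball of radius $3bk$ is covered by $Ck^Q$ balls of radius $b$ with centers in
$\Xi$. Thus \eqref{key} gives
\begin{equation}\label{upper}
\cE_{b,\xi}(b)\le C\,\om(b)\,b^Q\,\Theta(b).
\end{equation}
Let $\lambda=\om(2a)^{1/p}$, so that $U(a)-U(2a)\ge a\lambda$. The function
$\varphi=\min\{(v-U(2a))_+,a\lambda\}$ equals $a\lambda$ on $\{v>U(a)\}$. By the
Sobolev Inequality in $\BB=\BB_a(\xi)$,
\[
a\lambda\,|\BB\cap\{v>U(a)\}|^{\frac{Q-1}Q}\le
C\int_\BB\Big(|\nabla\varphi|+\frac\varphi a\Big)
\le C\int_{\BB\cap\{v>U(2a)\}}(|\nabla v|+\lambda).
\]
We multiply by $\lambda^{p-1}$ and use Young's Inequality, noting that
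$\lambda^p\le W(v)$ in the last domain of integration. Recalling \eqref{upper} with
$b=2a$, we obtain in the limit
\[
a\,\om(2a)\,\cV(a,\BB)^{\frac{Q-1}Q}\le C\,\cE(2a,\BB)\le C\,\om(2a)\,a^Q\,\Theta(2a).
\]
Consequently, $\Theta(2a)\ge c\,\Theta(a)^{(Q-1)/Q}\ge\min\{c^Q,\Theta(a)\}$. Since
$\Theta(a_0)\ge\mu_0a_0^{-Q}$, there is $\Theta_0>0$ such that
\begin{equation}\label{lower}
\Theta(a_i)\ge\Theta_0\qquad\mbox{for all }a_i:=2^ia_0,\quad i\ge0.
\end{equation}

\subsection{Growth of the energy across the levels}
Let $\om_i=\om(a_i)$ and $e_i=\om_ia_i^Q$. Fix $k\le m$ and take $b=a_m$. By
\eqref{lower}, there is $\xi\in\Xi$ with
$\cV(a_k,\BB_{a_k}(\xi))\ge\Theta_0a_k^Q/2$. For $k\le i\le m$, we write
$\cE_i=\cE_{b,\xi}(a_i)$ and $\cV_i=\cV_{b,\xi}(a_i)$. Since $W$ is monotone,
\[
\cE_k\ge\om_k\cV_k,\qquad \cE_{i+1}-\cE_i\ge\om_{i+1}(\cV_{i+1}-\cV_i)\ge0.
\]
In particular, by \eqref{upper},
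\begin{equation}\label{chain}
c\,e_k\le\cE_k\le\cE_i\le\cE_m\le C\,e_m.
\end{equation}
The case $m=k+1$ shows that $\om_{k+1}\ge c\,\om_k$ for any $k$. Also,
$\om_i\cV_i\ge c\,e_k$, by \eqref{key} and \eqref{chain}. A summation by parts now
gives
\[
\cE_m\ge\om_m\cV_m+\sum_{i=k}^{m-1}(\om_i-\om_{i+1})\cV_i
\ge c\,e_k\Big(1+\sum_{i=k}^{m-1}\Big(1-\frac{\om_{i+1}}{\om_i}\Big)\Big).
\]
As $1-x\ge x\log(1/x)$ for $x\in(0,1]$, we conclude that there is $C_0$ such that
\begin{equation}\label{gain}
e_k\Big(1+\log\frac{\om_k}{\om_m}\Big)\le C_0\,e_m\qquad\mbox{for all }k\le m.
\end{equation}

Fix an integer $N$ with $2^{NQ}\ge2\exp(2C_0)$. We claim that $e_{k+N}\ge2e_k$. If
$\log(\om_k/\om_{k+N})\ge2C_0$, this follows from \eqref{gain}. Otherwise,
\[
e_{k+N}\ge2^{NQ}\exp(-2C_0)\,e_k\ge2e_k.
\]
The claim and \eqref{chain} imply that $\sum_{k\le m}e_k\le Ce_m$. So, for
$r\in[a_m,a_{m+1}]$,
\[
\int_0^rs^{Q-1}\om(s)\,ds\le a_0^Q+2^Q\sum_{k=0}^me_k\le C\,e_m\le C\,r^Q\om(r).
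\]
For $r\le a_0$, the same bound holds because $0<\om_0\le\om(r)\le1$. This is
\eqref{A1}, and Theorem~\ref{char}[i] is proved.

\section{Proof of Theorem \ref{char}[{\rm ii}]}

Assume \eqref{A1}. Then $\om$ is positive, $U$ is strictly decreasing, and
\begin{equation}\label{doub}
\om(r)\le Qr^{-Q}\int_0^{2r}s^{Q-1}\om(s)\,ds\le C\,\om(2r).
\end{equation}
The main point is the following inequality of Hardy type.

\begin{lemma}\label{hardy}
Let $w\in S^{1,p}_{\rm loc}(\G)$, with $0\le w\le2$, and suppose that the set
$A=\{w<U(\|\xi\|)\}$ is bounded. Then
\[
\int_A\om(\|\xi\|)\le C\int_A f,\qquad\mbox{where }\ f=W(w)+W(w)^{\frac{p-1}p}|\nabla w|.
\]
\end{lemma}

\begin{proof}
For $s\in2^\Z$, let
\[
A_s=A\cap\BB_s\cap\{w<U(s/2)\},\qquad H_s=\BB_s\cap\{w<U(2s)\}.
\]
Then $A_s$ contains $A\cap(\BB_s\setminus\BB_{s/2})$, and
$H_s\subseteq A_s\cap A_{2s}$. We call $s$ \emph{heavy} if $|H_s|>s^Q/2$. Since $A$ is
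bounded, large values of $s$ are not heavy.

Suppose that $s$ is not heavy. Let $\lambda=\om(4s)^{1/p}$, so that
$U(2s)-U(4s)\ge2s\lambda$. The function $\min\{(U(2s)-w)_+,2s\lambda\}$ vanishes on at
least half of $\BB_s$, and equals $2s\lambda$ where $w<U(4s)$. By the Poincar\'e
Inequality with $q=1$,
\[
\lambda\,|\BB_s\cap\{w<U(4s)\}|\le C\int_{H_s\cap\{w\ge U(4s)\}}|\nabla w|.
\]
We multiply by $\lambda^{p-1}$ and use that $W(w)\ge\lambda^p$ where $w\ge U(4s)$.
The latter fact also controls the remaining part of $A_s$. With \eqref{doub}, we get
\[
\om(s/2)\,|A_s|\le C\lambda^p|A_s|\le C\int_{A\cap\{U(4s)\le w<U(s/2)\}}f.
\]
Each point lies in at most three of these domains of integration. Hence
\begin{equation}\label{light}
\sum_{s\ \text{not heavy}}\om(s/2)\,|A_s|\le C\int_Af.
\end{equation}
The term of index $s$ in this sum bounds the integral of $\om(\|\xi\|)$ over
$A\cap(\BB_s\setminus\BB_{s/2})$. So we are done if no $s$ is heavy. Otherwise, let
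$s_*$ be the largest heavy value. It only remains to estimate the integral over
$\BB_{s_*}$. By \eqref{A1},
\[
\int_{\BB_{s_*}}\om(\|\xi\|)\le C\,\om(s_*)\,s_*^Q\le C\,\om(s_*)\,|H_{s_*}|
\le C\,\om(s_*)\,|A_{2s_*}|.
\]
Since $2s_*$ is not heavy, this is bounded by \eqref{light} too.
\end{proof}

Let now $v=U(\|\xi\|)$, $u=v-1$ and $F_0(\tau)=W(1-|\tau|)$. Let $-1+w$ be a
competitor for $u$, and let $E=\{w\ne v\}$, which is bounded. We claim that
\begin{equation}\label{both}
\int_E\om(\|\xi\|)\le C\int_EF_0(w-1)+F_0(w-1)^{\frac{p-1}p}|\nabla w|.
\end{equation}
The part $\{w<v\}$ of $E$ is handled by Lemma~\ref{hardy}. In $\{v<w\le3/2\}$, we have
$F_0(w-1)\ge W(1/2)\,\om(\|\xi\|)$. To deal with $\{w>3/2\}$, we observe that
$r\,\om(r)^{1/p}\le U(0)-U(r)\le1$, and so $\om(\|\xi\|)\in L^Q(\G)$. The set
$\{w>1\}$ is contained in $E$. Thus, by the H\"older and Sobolev Inequalities,
\[
\int_{\{w>3/2\}}\om(\|\xi\|)\le C\,|\{w>3/2\}|^{\frac{Q-1}Q}
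\le C\int_{\{1<w<3/2\}}|\nabla w|.
\]
As $F_0(w-1)\ge W(1/2)$ in the last domain, \eqref{both} follows.

Since $|\nabla u|^p+F_0(u)\le2\om(\|\xi\|)$ almost everywhere, \eqref{both} and
Young's Inequality give a constant $N\ge1$, independent of $w$, such that
\[
\int_E|\nabla u|^p+F_0(u)\le\int_E|\nabla w|^p+N\,F_0(w-1).
\]
Hence $u$ is an $N$-minimizer of $\int|\nabla u|^p+F_0(u)$. It is also a minimizer
for the potential $F(\xi,\tau)$ which equals $F_0(\tau)$ if $\tau=u(\xi)$ and
$NF_0(\tau)$ otherwise. Finally, $\{u\ge-1/2\}$ is bounded and has positive measure,
so the density estimates fail.

\section{Proof of Theorem \ref{heis}}

Here $p=2$ and $W(s)=s^d$. Setting $\alpha=2/(d-2)$, we have
$U(r)=(1+r/\alpha)^{-\alpha}$ and $\om=U^d$. The hypothesis on $d$ says that
$\alpha d=2\alpha+2<Q$, so \eqref{A1} holds.

In the usual coordinates $\xi=(z,t)$ of $\He^n$, we define
\[
v=(1+|z|^4+t^2)^{-\alpha/4},\qquad u=v-1.
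\]
The polynomial $|z|^4+t^2$ is homogeneous of degree $4$ for the dilations, and is
comparable to $\|\xi\|^4$. Hence $v$ is comparable to $U(\|\xi\|)$ and, denoting by
$\Delta$ the Kohn Laplacian,
\[
|\nabla v|\le C(1+\|\xi\|)^{-\alpha-1}\le Cv^{d/2},\qquad
|\Delta v|\le C(1+\|\xi\|)^{-\alpha-2}\le Cv^{d-1}.
\]
Fix $\tau\in(0,1/4]$ with $4\tau|\Delta v|\le v^{d-1}$, and fix
$\zeta_0\in C^\infty_0((-1,1))$ with $0\le\zeta_0\le1$ and $\zeta_0(0)=1$. For
$s\in[0,2]$, we set $\zeta=\zeta_0((s-v)/(\tau v))$ and
\[
F(\xi,-1+s)=\zeta\,\big[v^d+2(s-v)\Delta v\big]+(1-\zeta)\,N s^d(2-s)^d,
\]
where $N$ is a large constant. Where $\zeta\ne0$, we have $|s-v|\le v/4$, and the
square bracket lies between $v^d/2$ and $3v^d/2$. Thus $F(\xi,-1+s)$ is comparable to
$s^d(2-s)^d$, and $F$ is smooth in $\He^n\times(-1,1)$.

Let $w=v+\varphi\in[0,2]$, where $\varphi\in S^{1,2}(\He^n)$ has compact support.
After an integration by parts, the energy of $-1+w$ minus that of $u$ equals
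\begin{equation}\label{diff}
\int|\nabla\varphi|^2+G(\xi,w),
\end{equation}
where
\[
G(\xi,s)=(1-\zeta)\big[Ns^d(2-s)^d-v^d-2(s-v)\Delta v\big].
\]
Fix $\lambda\ge1$ so that $U(\|\xi\|)\le\lambda v/2$, and let
\[
A=\{\lambda w<U(\|\xi\|)\},\qquad A'=\{5/4<w<3/2\}.
\]
These sets are bounded and disjoint, and $\zeta=0$ on them. Below, $C$ does not
depend on $N$ or $\varphi$. We have
\[
G\ge Nw^d-Cv^d\ \mbox{ in }A,\qquad G\ge2^{-d}N-C\ \mbox{ in }A',
\]
and $G\ge-Cv^{d-1}$ in $\{w\ge3/2\}$. At all the other points, $v\le Cw$ and $w<3/2$,
so that $G\ge(1-\zeta)(2^{-d}N-C)\,w^d\ge0$ for large $N$.

We apply Lemma~\ref{hardy} to $\min\{\lambda w,2\}$ and use that
$|\nabla w|\le|\nabla\varphi|+Cv^{d/2}$. Absorbing the term $w^{d/2}v^{d/2}$ by the
Cauchy Inequality, we find
\[
\int_Av^d\le C\int_Aw^d+w^{d/2}|\nabla\varphi|.
\]
Moreover, $v^{d-1}\in L^Q(\He^n)$. So, by the H\"older and Sobolev Inequalities,
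\[
\int_{\{w\ge3/2\}}v^{d-1}\le C\int_{A'}|\nabla w|\le C\int_{A'}(|\nabla\varphi|+1).
\]
Therefore, \eqref{diff} is bounded from below by
\begin{align*}
&\int_A\Big(|\nabla\varphi|^2-Cw^{d/2}|\nabla\varphi|+(N-C)w^d\Big)\\
&\qquad+\int_{A'}\Big(|\nabla\varphi|^2-C|\nabla\varphi|+2^{-d}N-C\Big).
\end{align*}
Both integrands are nonnegative if $N$ is large. Thus $u$ is a minimizer.

\section{Proof of Theorem \ref{conseq}}

We first show that $\kappa$-minimizers are uniformly continuous in the interior, by
the standard device of adding a variable. Let $\hat u(\xi,y)=u(\xi)+y$ in the Carnot
group $\G\times\R$. Let $\hat w$ be a Sobolev function which agrees with $\hat u$
outside a compact subset of $\Omega\times\R$, and let $A=\{\hat w\ne\hat u\}$. For
almost any $y$, the truncation of $\hat w(\cdot,y)-y$ at $\pm1$ is a competitor for
$u$. Hence
\[
\int_A|\nabla u|^p\le\kappa\Lambda^2\int_A(|\nabla\hat w|^p+1).
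\]
Also, $|A|=\int_A\partial_y\hat u=\int_A\partial_y\hat w$, and so
$|A|\le\int_A|\partial_y\hat w|^p$. Thus $\hat u$ is a quasiminimizer of the
$p$-Dirichlet integral of $\G\times\R$. By [KS01, Section~5], in a doubling space
which supports the Poincar\'e Inequality with $q=1$, such functions are locally
H\"older continuous. More precisely, their oscillation in a ball of radius $r$ is at
most $C(r/R)^\beta$ times that in a concentric ball of radius $R$ well inside the
domain, where $C$ and $\beta>0$ depend only on the data.

Let now $|u(\xi)|\le\theta_0$ and $\theta_1=(1+\theta_0)/2$. By the above,
$|u|\le\theta_1$ in a ball $\BB_K(\xi)$ of controlled radius. The density estimates
give
\[
|\BB_r(\xi)\cap\{\pm u\ge-\theta_1\}|\ge c\,r^Q
\]
for large $r$, while Theorem~\ref{main}[i] gives
$|\BB_r(\xi)\cap\{|u|\le\theta_1\}|\le Cr^{Q-1}$. This proves the first and the last
inequality in (i). For the remaining one, we apply the Poincar\'e Inequality with
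$q=1$ to the truncation of $u$ at $\pm\theta_0$. Setting
$Z=\BB_r(\xi)\cap\{|u|\le\theta_0\}$ and using Theorem~\ref{main}[i] again, we get
\[
c\,r^{Q-1}\le\int_Z|\nabla u|\le C\,|Z|^{\frac{p-1}p}\,r^{\frac{Q-1}p},
\]
that is, $|Z|\ge c\,r^{Q-1}$.

To prove (ii), it is enough to show that $\xi\in\partial E$ whenever, along a
subsequence, $\xi_j\to\xi\in\Omega$ and $|\tilde u_j(\xi_j)|\le\theta_0$. Fix a small
$r>0$. By (i) with radius $r/\e_j$, for large $j$,
\[
|\BB_r(\xi_j)\cap\{\pm\tilde u_j>\theta_0\}|\ge c\,r^Q.
\]
By the convergence in $L^1_{\rm loc}$, both $E$ and its complement have positive
measure in $\BB_{2r}(\xi)$. Since $r$ is arbitrary, $\xi\in\partial E$.

\bigskip

{\footnotesize
\section*{References}

\begin{itemize}

\item[{[BV06]}] Birindelli, I.; Valdinoci, E. -- {\em The Ginzburg-Landau equation in
the Heisenberg group}, arXiv:math/0601248 (2006).

\item[{[CC95]}] Caffarelli, L. A.; C\'ordoba, A. -- {\em Uniform convergence of a
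singular perturbation problem}, Comm. Pure Appl. Math. 48 (1995), 1--12.

\item[{[CL01]}] Caffarelli, L. A.; de la Llave, R. -- {\em Planelike minimizers in
periodic media}, Comm. Pure Appl. Math. 54 (2001), 1403--1441.

\item[{[DFV18]}] Dipierro, S.; Farina, A.; Valdinoci, E. -- {\em Density estimates for
degenerate double-well potentials}, SIAM J. Math. Anal. 50 (2018); arXiv:1709.08888.

\item[{[FV08]}] Farina, A.; Valdinoci, E. -- {\em Geometry of quasiminimal phase
transitions}, Calc. Var. Partial Differ. Equ. 33 (2008), 1--35.

\item[{[GN96]}] Garofalo, N.; Nhieu, D.-M. -- {\em Isoperimetric and Sobolev
inequalities for Carnot-Carath\'eodory spaces and the existence of minimal surfaces},
Comm. Pure Appl. Math. 49 (1996), 1081--1144.

\item[{[GL26]}] Gravina, G.; Leoni, G. -- {\em Density estimates for heterogeneous
double-well potentials}, arXiv:2612.43949.

\item[{[HK00]}] Haj\l asz, P.; Koskela, P. -- {\em Sobolev met Poincar\'e}, Mem. Amer.
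Math. Soc. 145 (2000), no. 688.

\item[{[J86]}] Jerison, D. -- {\em The Poincar\'e inequality for vector fields
satisfying H\"ormander's condition}, Duke Math. J. 53 (1986), 503--523.

\item[{[KS01]}] Kinnunen, J.; Shanmugalingam, N. -- {\em Regularity of
quasi-minimizers on metric spaces}, Manuscripta Math. 105 (2001), 401--423.

\item[{[SZ26]}] Savin, O.; Zhang, C. -- {\em Density estimates for Ginzburg-Landau
energies with degenerate double-well potentials}, SIAM J. Math. Anal. 58 (2026),
2965--2976; arXiv:2506.17000.

\item[{[V04]}] Valdinoci, E. -- {\em Plane-like minimizers in periodic media: jet flows
and Ginzburg-Landau-type functionals}, J. Reine Angew. Math. 574 (2004), 147--185.

\item[{[Z25]}] Zhang, C. -- {\em A further remark on the density estimate for
degenerate Allen-Cahn equations: $\Delta_p$-type equations for $1<p<\frac n{n-1}$ with
rough coefficients}, arXiv:2507.19820 (2025).

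\end{itemize}
}

\end{document}
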